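\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title{A Short Proof of Lee's Theorem on Worst Unstable Hilbert Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\begin{abstract}
In this paper, we give a short proof of C.~Lee's description of the worst unstable points of the Hilbert schemes of points, and of hypersurfaces together with points. The main step is a single exchange of two monomials. The proof needs neither asymptotic estimates nor the structure theory of Gotzmann sets. For a constant Hilbert polynomial, it works in every degree from the Gotzmann number on.
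\end{abstract}
\maketitle

\section{Introduction}
Fix an algebraically closed field $k$ and an integer $r\geq 1$. Put $S=k[x_0,\ldots,x_r]$, $S'=k[x_1,\ldots,x_r]$ and $G=\mathrm{GL}_{r+1}(k)$. For a Hilbert polynomial $P$, write $g_P$ for its Gotzmann number and $Q_P(d)=\binom{r+d}{r}-P(d)$. If $d\geq g_P$, sending a saturated ideal $I$ to $I_d$ gives $G$-equivariant closed immersions
\[
\Hilb^P(\PP^r)\hookrightarrow\Gr(S_d,Q_P(d))\hookrightarrow\PP\Big(\bigwedge^{Q_P(d)}S_d\Big),
\]
and we regard Hilbert points as subspaces of $S_d$. The instability of a point under $\mathrm{SL}_{r+1}(k)$ is measured by its Kempf index \cite{Kempf,Hesselink}, which we recall in Section~\ref{prelim}.

\begin{definition}[\cite{Lee}]
An unstable point of $\Hilb^P(\PP^r)$ is \emph{worst unstable with respect to $d$} if no point of $\Hilb^P(\PP^r)$ has a larger Kempf index in this embedding.
\end{definition}

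Lee \cite[Theorems 4.3 and 5.4]{Lee} described these points when
\begin{equation}\label{poly}
P(t)=\binom{r+t}{r}-\binom{r+t-\gamma}{r}+p,\qquad \gamma,p\in\mathbb{Z}_{\geq0},
\end{equation}
and $d$ is at least a certain threshold, called $D_P$ if $\gamma=0$ and $D^P$ if $\gamma>0$. Both thresholds are at least $g_P$ by definition. For $\gamma=0$, the ideal of a worst unstable point lies between two consecutive powers of the ideal of a point. For $\gamma>0$, it is $x_0^\gamma(x_0,J')$ in suitable coordinates, where $J'\subset S'$ is the ideal of a worst unstable point of $\Hilb^p(\PP^{r-1})$. Lee's proof, the only one we know of, locates the roots of two quadratic equations by asymptotic analysis. It also uses Murai's theorem on Gotzmann sets \cite[Proposition 8]{Murai}, an inductive computation of Hilbert functions and Gotzmann persistence.

We prove both descriptions, with their converses, without these steps. For $\gamma=0$ our proof covers every $d\geq g_P$ (Theorem~\ref{constant}), so $D_P$ is not needed at all. For $\gamma>0$ we assume one explicit inequality (Theorem~\ref{hyper}), and we check that it holds whenever $d\geq D^P$ (Lemma~\ref{range}). The independence of $d$ proved in \cite[Theorem 5.5]{Lee} follows (Corollary~\ref{indep}). We do not revisit Lee's applications to regularity and $K$-stability.

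The new ingredient is Lemma~\ref{key}, where we estimate the weight of a set of monomials by averaging along strings $w,x_iw,x_i^2w,\ldots$. In addition, we always maximize over a convenient set of monomial subspaces containing the monomial Hilbert points. The maximizers then lie in the Hilbert scheme by inspection. Murai's theorem is replaced by taking a greatest common divisor, as in Fogarty's decomposition \cite[Theorem 1.4]{Fogarty}; see also \cite[Lemma 2.1]{Ramkumar}.

Several ideas are taken from \cite{Lee} and reproved here: the reduction to monomial points, the passage to complements, the use of an exchange to obtain Borel-fixedness, and the splitting of the norm in Theorems~\ref{constant} and~\ref{hyper}. Estimate \eqref{estimate} is a cruder form of Lee's second quadratic inequality. The sets in Lemma~\ref{key} are examples of the corner cuts of Onn and Sturmfels \cite{OS}.

\section{Preliminaries}\label{prelim}
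\subsection{Hilbert points and monomial subspaces}
By Gotzmann's regularity theorem \cite{Gotzmann}, if $I$ is saturated and $S/I$ has Hilbert polynomial $P$, then $\dim I_d=Q_P(d)$ for $d\geq g_P$. For $P$ as in \eqref{poly}, $g_P=\gamma+p$. Consequently, if $I$ is any graded ideal such that $S/I$ has Hilbert polynomial $P$ and $\dim I_d=Q_P(d)$, then $I$ agrees with its saturation in degree $d$, and $I_d\in\Hilb^P(\PP^r)$.

Let $M_d$ be the set of monomials in $S_d$. We write $\log n=(n_0,\ldots,n_r)$ for the exponent vector of a monomial $n$, and $\log N=\sum_{n\in N}\log n$ for $N\subset M_d$. The span $W$ of such a set $N$ is a \emph{monomial subspace}, and we put $\log W=\log N$. A monomial ideal is \emph{Borel-fixed} for an order of the variables if its monomials stay in the ideal when one variable factor is replaced by a larger variable. It suffices to check this on generators.

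We use the Euclidean norm and write $\one=(1,\ldots,1)$. By symmetry, $\log M_d$ is a multiple of $\one$. For a fixed real number $t$,
\begin{equation}\label{shift}
\|t\one\pm v\|^2-\|v\|^2\ \text{ depends only on the sum of the coordinates of }v.
\end{equation}

\subsection{The Kempf index}
For $W\in\Gr(S_d,q)$, the state polytope $\Delta_W$ is the convex hull of the vectors $\log N$, where $N$ runs over the $q$-subsets of $M_d$ whose Pl\"ucker coordinate is nonzero at $W$. Put $\xi=\frac{dq}{r+1}\one$ and
\[
\sigma(W)=\max_{g\in G}\operatorname{dist}(\xi,\Delta_{g.W}).
\]
Then $W$ is unstable if and only if $\sigma(W)>0$, and in that case $\sigma(W)$ is its Kempf index; see \cite{Kempf} and \cite[1.1.4 and 1.1.5]{DH}. The next lemma is the reduction of \cite[Theorem 2.2]{Lee}, which rests on the standard degeneration to a vertex of the state polytope \cite{BM}.

\begin{lemma}\label{reduction}
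Let $X\subset\Gr(S_d,q)$ be nonempty, closed and $G$-stable. The points of $X$ maximizing $\sigma$ are the $G$-translates of those monomial subspaces $W\in X$ for which $\|\log W\|$ is largest.
\end{lemma}
\begin{proof}
Let $W\in X$ and let $\chi$ be a vertex of $\Delta_W$. Choose a diagonal 1-parameter subgroup whose pairing with $\Delta_W$ is minimal only at $\chi$. The limit of $W$ under this subgroup lies in $X$ and has state polytope $\{\chi\}$. It is therefore fixed by the diagonal torus, which means that it is monomial.

Thus $\Delta_W$ lies in the closed ball of radius $R$ about $\xi$, where $R$ is the maximum of $\|\log V-\xi\|$ over the monomial $V\in X$. A nonempty convex subset of this ball has distance at most $R$ from $\xi$, with equality exactly when it is a single point of the boundary sphere. Apply this to every $g.W$ and use \eqref{shift}.
\end{proof}

\section{Extremal Sets of Monomials}
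\begin{definition}
A set $N\subset M_d$ is \emph{extremal} if it maximizes $\|\log N\|$ among the subsets of $M_d$ of the same cardinality. We then call its span extremal too. The same terms apply in $S'$.
\end{definition}

The extremal $q$-dimensional subspaces of $S_d$ form the set denoted by $Z_d^q(S)$ in \cite{Lee}. By \eqref{shift}, a set is extremal if and only if its complement is.

\begin{lemma}\label{exchange}
Let $N\subset M_d$ be extremal and $c=\log N$. For $u\in N$ and $v\in M_d\setminus N$,
\begin{equation}\label{swap}
\langle c,\log u-\log v\rangle\geq\tfrac12\|\log u-\log v\|^2.
\end{equation}
In particular, if $c_i\geq c_j$ and $x_j$ divides $u\in N$, then $x_iu/x_j\in N$.
\end{lemma}
\begin{proof}
Replacing $u$ by $v$ gives $\|c-\log u+\log v\|^2\leq\|c\|^2$, which is \eqref{swap}. For $v=x_iu/x_j\notin N$, it would read $c_j-c_i\geq1$.
\end{proof}

For $n\in M_d$, let $|n|=d-n_0$ be its degree in $x_1,\ldots,x_r$.

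\begin{lemma}\label{key}
Let $N\subset M_d$ be extremal of cardinality $p$, where $1\leq p\leq d$, and suppose that $c=\log N$ satisfies $c_0\geq\cdots\geq c_r$. Then $|u|\leq|v|$ for all $u\in N$ and $v\in M_d\setminus N$.
\end{lemma}
\begin{proof}
We omit the power of $x_0$ when writing an element of $M_d$. By Lemma~\ref{exchange}, $N$ is then closed under taking divisors. Let $a=\max_{n\in N}|n|$ and $b=\min_{n\notin N}|n|\geq1$, and suppose that $a>b$. By Lemma~\ref{exchange} again,
\[
u=x_1^a\in N,\qquad v=x_r^b\notin N.
\]
In particular $r\geq2$. The set $N$ contains $1,x_1,\ldots,x_1^a$, the $x_r^j$ with $1\leq j\leq b-1$, and the $x_1x_r^j$ with $1\leq j\leq b-2$. Hence
\begin{equation}\label{count}
p\geq a+b\qquad\text{and}\qquad p\geq a+2b-2.
\end{equation}

For each $i\geq1$, partition $N$ into strings $w,x_iw,\ldots,x_i^hw$ with $x_i\nmid w$. Along such a string, $n_0-n_i$ takes the values $d-|w|-2j$ for $0\leq j\leq h$, whose mean is $d-|x_i^hw|$. So, if $t_i(n)$ denotes the last monomial of the string through $n$,
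\[
c_0-c_i=\sum_{n\in N}\big(d-|t_i(n)|\big).
\]
We always have $b-1\leq|t_i(n)|\leq a$, and $|t_r(u)|=a$. Therefore
\[
c_0-c_1\geq p(d-a),\qquad c_0-c_r\leq p(d-b+1)-(a-b+1).
\]
Since $\log u-\log v=(b-a,a,0,\ldots,0,-b)$, inequality \eqref{swap} says that
\[
a^2-ab+b^2\leq b(c_0-c_r)-a(c_0-c_1).
\]
Substituting the two bounds gives the first inequality in
\[
a^2+b\ \leq\ p\big(b-(a-b)(d-a-b)\big)\ \leq\ p(a+2b-p)\ \leq\ 2(a+2b-2).
\]
The second holds because $a-b\geq1$ and $d\geq p\geq a+b$. The third holds because the factors $p$ and $a+2b-p$ have sum $a+2b\geq4$, and the latter is at most $2$ by \eqref{count}. Thus $a^2\leq2a+3b-4\leq5a-7$, which no real number $a$ satisfies.
\end{proof}

\section{The Case of a Constant Hilbert Polynomial}
Let $P=p\geq1$ be constant, so that $g_P=p$.

\begin{definition}
Define $l$ by $\binom{r+l-1}{r}<p\leq\binom{r+l}{r}$, and put $\rho=\binom{r+l}{r}-p$. Let $\mm=(x_1,\ldots,x_r)\subset S$. For a monomial subspace $W'\subset S'_l$ of dimension $\rho$, put
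\[
J(W')=SW'+\mm^{l+1}.
\]
\end{definition}

\begin{theorem}\label{constant}
Let $d\geq p$. Every extremal subspace of codimension $p$ in $S_d$ lies in $\Hilb^p(\PP^r)$. The worst unstable points of $\Hilb^p(\PP^r)$ with respect to $d$ are exactly the $G$-translates of the spaces
\[
J(W')_d=x_0^{d-l}W'+(\mm^{l+1})_d,\qquad W'\subset S'_l\ \text{extremal of dimension }\rho.
\]
In each orbit, one such space generates an ideal that is Borel-fixed for $x_r>\cdots>x_0$. Each of the corresponding subschemes is supported at a single point.
\end{theorem}
\begin{proof}
First let $W'\subset S'_l$ be any monomial subspace of dimension $\rho$. Exactly $p$ monomials of $S'$ lie outside $J(W')$, all of degree at most $l<p$. So $S/J(W')$ has dimension $p$ in every degree $\geq l$, and $J(W')_d\in\Hilb^p(\PP^r)$. The support of this subscheme is $[1:0:\cdots:0]$. The $0$th coordinate of $\log J(W')_d$ does not depend on $W'$, and the others are those of $\log W'$ plus a common constant. By \eqref{shift},
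\begin{equation}\label{layer}
\|\log J(W')_d\|^2-\|\log W'\|^2\ \text{ does not depend on }W'.
\end{equation}

Now let $W\subset S_d$ be extremal of codimension $p$. The set $N=M_d\setminus W$ is extremal, and we permute the variables so that $\log N$ is non-increasing. By Lemma~\ref{key} and the definition of $l$, the set $N$ contains every $n$ with $|n|<l$ and no $n$ with $|n|>l$. Hence $W=J(W')_d$ for some $W'$, and $W$ is a Hilbert point. By Lemma~\ref{exchange}, $N$ is closed under $u\mapsto x_iu/x_j$ for $i<j$, so $SW$ is Borel-fixed for the stated order. Also $W$ is unstable, since \eqref{swap} shows that $\log N$ is not a multiple of $\one$.

The monomial Hilbert points of largest norm are therefore the extremal subspaces. By \eqref{layer} these are, up to permutation of the variables, the $J(W')_d$ with $W'$ extremal. Lemma~\ref{reduction} finishes the proof.
\end{proof}

This contains \cite[Theorem 4.3]{Lee}, where $(\mm^{l+1})_d$ is written $A\big(\binom{r+l}{r},d,S\big)$. There too, Borel-fixedness is to be read with $x_0$ as the last variable, since $x_0^d\notin J(W')$.

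\section{An Application of Unique Factorization}
If $r=1$, then \eqref{poly} is constant, and Theorem~\ref{constant} shows that the worst unstable points are defined by powers of linear forms. So let $r\geq2$, $\gamma\geq1$ and $d\geq g_P=\gamma+p$.

\begin{definition}
Put $\delta=d-\gamma$ and $Q=Q_P(d)=\binom{r+\delta}{r}-p$. Let $e$ be the least possible sum of the degrees of $p$ distinct monomials in $x_2,\ldots,x_r$.
\end{definition}

Note that $\delta\geq p$, $Q>0$ and $e\leq\binom p2$.

\begin{lemma}\label{gcd}
Every $W\in\Hilb^P(\PP^r)$ has the form $fV$, where $f\in S_\gamma$ and $V\subset S_\delta$ has codimension $p$.
\end{lemma}
\begin{proof}
For a nonzero form $f$ of degree $j$ and a graded ideal $J$, the exact sequence $0\to(S/J)(-j)\to S/fJ\to S/(f)\to0$ gives the identity of Hilbert polynomials
\begin{equation}\label{additive}
P_{S/fJ}(t)=\binom{r+t}{r}-\binom{r+t-j}{r}+P_{S/J}(t-j).
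\end{equation}
Write the saturated ideal of $W$ as $fJ$, where $f$ is the greatest common divisor of its elements. Then $J$ lies in no prime of height one, so $\deg P_{S/J}\leq r-2$. Comparing the coefficients of $t^{r-1}$ in \eqref{poly} and \eqref{additive} gives $j=\gamma$. Take $V=J_\delta$, which has dimension $Q$.
\end{proof}

\begin{theorem}\label{hyper}
Suppose that $d\geq\gamma+p$ and
\begin{equation}\label{bound}
\gamma Q\geq ep\delta.
\end{equation}
The worst unstable points of $\Hilb^P(\PP^r)$ with respect to $d$ are exactly the $G$-translates of the spaces
\begin{equation}\label{form}
x_0^\gamma(x_0S_{\delta-1}+W'),\qquad W'\subset S'_\delta\ \text{extremal of codimension }p.
\end{equation}
In each orbit, one such space generates an ideal that is Borel-fixed for $x_0>\cdots>x_r$.
\end{theorem}
\begin{proof}
Consider all spaces $W=f\cdot\operatorname{span}(M_\delta\setminus N)$, where $f\in M_\gamma$ and $N\subset M_\delta$ has $p$ elements. A factor of a monomial is a monomial, so by Lemma~\ref{gcd} these include all monomial Hilbert points. With $c=\log N$, we have $\log W=Q\log f-c+\log M_\delta$. By \eqref{shift}, maximizing $\|\log W\|$ over these spaces amounts to maximizing
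\[
F=\|Q\log f-c\|^2.
\]
Since $F$ is strictly convex in $\log f$, at a maximum $f$ is a power of a variable, say $f=x_0^\gamma$. Then $F-\gamma^2Q^2=\|c\|^2-2\gamma Qc_0$. The coordinates of $c$ are nonnegative with sum $p\delta$, so $c_0\geq1$ would give
\begin{equation}\label{estimate}
F-\gamma^2Q^2\leq(p\delta)^2-2\gamma Q<(p\delta-e)^2.
\end{equation}
The last step uses \eqref{bound} if $e>0$, and $Q>0$ if $e=0$. On the other hand, take $p$ monomials as in the definition of $e$. Their degrees are less than $p\leq\delta$, so we can bring them to degree $\delta$ with powers of $x_1$. The resulting set has $c_0=0$ and $c_1=p\delta-e$, and hence $F-\gamma^2Q^2\geq(p\delta-e)^2$.

Thus $c_0=0$ at a maximum, that is, $N\subset S'_\delta$. For such sets $F=\gamma^2Q^2+\|c\|^2$. So the maximizers are, up to permutation of the variables, exactly the spaces \eqref{form}. They are unstable, because only one coordinate of $Q\log f-c$ is positive.

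They are also Hilbert points. Indeed, Theorem~\ref{constant} gives $W'=J'_\delta$ for an ideal $J'\subset S'$ with $P_{S'/J'}=p$; for $p=0$, take $J'=S'$. The space \eqref{form} has dimension $Q$ and is the degree $d$ part of $I=x_0^\gamma(x_0,J')$, and $P_{S/I}=P$ by \eqref{additive}. Lemma~\ref{reduction} now gives the first assertion.

Finally, permute $x_1,\ldots,x_r$ so that $\log W'$ is non-increasing. By Lemma~\ref{exchange}, the monomial basis of $W'$ is closed under $u\mapsto x_iu/x_j$ for $1\leq i<j$. Hence that of \eqref{form} is closed under these moves for $0\leq i<j$.
\end{proof}

Since $Q$ is a polynomial of degree $r\geq2$ in $d$, inequality \eqref{bound} holds for all large $d$. By Theorem~\ref{constant}, the ideals $J'$ in the proof range over a list that does not involve $d$. This proves the following.

\begin{corollary}\label{indep}
For $P$ as in \eqref{poly}, the set of worst unstable points of $\Hilb^P(\PP^r)$ is the same for all $d\geq g_P$ if $P$ is constant. Otherwise, it is the same for all $d\geq g_P$ satisfying \eqref{bound}. \qed
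\end{corollary}

The space \eqref{form} is the one described in \cite[Theorem 5.4]{Lee}, so it remains only to compare the ranges of $d$. In the notation of \cite[Section 5]{Lee}, we have $e'=e$ and
\begin{gather*}
\log(M_d\setminus x_0^\gamma M_\delta)=\Big(d\alpha-\epsilon,\frac\epsilon r,\ldots,\frac\epsilon r\Big),\\
C=\frac\epsilon r-(d\alpha-\epsilon)-p\gamma+p\delta,\qquad\Omega=C^2-8e(p\delta-e).
\end{gather*}
The definition of $D^P$ requires, among other things, that every $d\geq D^P$ satisfy $d\geq g_P$, $\Omega>0$ and $(C-\sqrt\Omega)/2<1<(C+\sqrt\Omega)/2$.

\begin{lemma}\label{range}
Every $d\geq D^P$ satisfies \eqref{bound}.
\end{lemma}
\begin{proof}
We may assume that $e\geq1$, so that $p\geq2$ and $p\delta\geq p^2\geq2e+2$. Since $\log M_d$ and $\log M_\delta$ are multiples of $\one$, we have $\epsilon/r-(d\alpha-\epsilon)=\gamma\binom{r+\delta}{r}$, and so $C=\gamma Q+p\delta$. By assumption, the integer polynomial $t^2-Ct+2e(p\delta-e)$ is negative at $t=1$. Hence
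\[
\gamma Q\geq2+2e(p\delta-e)-p\delta=ep\delta+(e-1)(p\delta-2e-2)\geq ep\delta.\qedhere
\]
\end{proof}

In contrast with Theorem~\ref{constant}, some condition beyond $d\geq g_P$ is necessary in Theorem~\ref{hyper}.

\begin{example}
Let $r=2$, $\gamma=1$, $p=5$ and $d=g_P=6$, so that $Q=16$. The ideal $x_0(x_0,x_1^5)$ gives a space of the form \eqref{form}, with $F=\|(16,-10,-15)\|^2=581$. The ideal $x_0(x_0^2,x_0x_1,x_1^4)$ has the same Hilbert polynomial, but $F=\|(15,-6,-18)\|^2=585$.
\end{example}

\end{document}
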